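# Counting the rational quartics on a weighted sextic threefold by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Meurer's theorem that a general Calabi–Yau hypersurface in $\mathbf P(2,1^4)$ contains $6028452$ rational quartics. The number is obtained as $6849684-821232$: a Chern number on a tower of projective bundles, minus one correction supported on the flag variety of $\mathbf C^4$. Both terms are computed in full.

## 1. Introduction

We work over $\mathbf C$. Let $\mathbf P(2,1^4)=\operatorname{Proj}\mathbf C[y,x_1,\dots,x_4]$, where $y$ has weight $2$. Its Calabi–Yau hypersurfaces are those of weighted degree $6$. As in [Me], degrees of curves are measured by $\mathcal O(2)$. A *rational quartic* is an integral curve of degree $4$ with normalization $\mathbf P^1$.

**Theorem.** *A general hypersurface $X\subset\mathbf P(2,1^4)$ of weighted degree $6$ contains exactly $6028452$ rational quartics. Each is smooth and has normal bundle $\mathcal O_{\mathbf P^1}(-1)^{\oplus2}$.*

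**Previous work.** The number was predicted by mirror symmetry [Mo], and Katz [K2] asked for a proof. Two routes to it are known to me.

* Meurer [Me] identifies a component of the Hilbert scheme of $\mathbf P(2,1^4)$ with a bundle of twice blown-up Grassmannians, using Avritzer and Vainsencher's description of the space of elliptic quartics. He then classifies $504$ torus-fixed points and sums Bott's formula over them by computer, following the method of Ellingsrud and Strømme [ES].
* The degree-two Gromov–Witten invariant of $X$ follows from the mirror theorem ([G]; see [CCLT, Corollary 1.9] for weighted hypersurfaces), which is proved by localization on spaces of stable maps. One must then analyse the low-degree curves on $X$ and subtract $1/8$ for each of its $7884$ lines [K2], by the multiple cover formula [AM, V]. See [HT] for a recent treatment of this last step for ordinary complete intersections.

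**What is new.** The contribution of this paper is the proof. We write the quartics as graphs over conics in $\mathbf P^3$ and compactify the space of graphs to a projective bundle, as Katz did for lines [K2]. For conics, the equation of $X$ then acquires an excess component at infinity. The key observation is that, with suitable weights, the leading term of the equation has no zero in the normal directions to this component. Its contribution is therefore a quotient of two explicit products of linear forms.

The proof uses no Hilbert scheme, blow-up, stable map, fixed-point formula, multiple cover formula or computer calculation. Besides generic smoothness, it needs two textbook tools:

* Thom classes, Euler classes and the Thom isomorphism [MS, §§9–10].
* The *projective bundle formula* [F, §§3.1–3.2]. Let $\mathbf P(\mathcal G)$ be the bundle of lines in a vector bundle $\mathcal G$ of rank $k$. Then $c_1(\mathcal O(1))^{k-1+i}$ pushes forward to the degree $i$ part of $c(\mathcal G)^{-1}$.

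Cohomology has rational coefficients, and square brackets around a monomial denote extraction of its coefficient.

## 2. The quartics as zeros of a section

Let $V=\langle x_1,\dots,x_4\rangle$. After completing the cube, $X$ has equation
$$f=y^3+ay+b=0,$$
with $(a,b)\in S^4V\oplus S^6V$ general. Forgetting $y$ gives a finite map $\pi:X\to\mathbf P^3$.

**Lemma 1.** *There is no line in $\mathbf P^3$ over which $f$ factors as*
$$(y+2s)\big((y-s)^2-m^2r\big),\tag{1}$$
*where $m,r,s$ are binary forms, possibly zero, of degrees $1,2,2$.*

*Proof.* On a fixed line, the pairs $(s,m^2r)$ form a family of dimension $3+4=7$. The restrictions of $(a,b)$ fill a vector space of dimension $5+7=12$. So (1) is a condition of codimension at least $5$ on $(a,b)$, whereas lines form a family of dimension $4$. ∎

A rational quartic $C\subset X$ has degree $2$ with respect to $\pi^*\mathcal O(1)$. Hence it maps either two-to-one onto a line or birationally onto a smooth conic.

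In the first case, $C$ is defined over the line by a factor $(y-s)^2-\Delta$ of $f$, where $\Delta$ is a binary quartic. The other factor is $y+2s$, since $f$ has no $y^2$ term. If $\Delta$ had four distinct roots, $C$ would have genus one. So $\Delta=m^2r$, contradicting Lemma 1.

In the second case, $\pi|_C$ is a finite birational map onto a smooth curve, hence an isomorphism. Therefore *the rational quartics on $X$ are exactly the graphs $y=g$, where $Q\subset\mathbf P^3$ is a smooth conic and $g\in H^0(\mathcal O_Q(2))$ satisfies $g^3+ag+b=0$.* In particular they are smooth.

We use the usual space of conics, as in [K1]. On the space of planes $\mathbf P(V)$, let $K\subset V$ be the tautological line bundle. Then $U=V/K$ is the bundle of linear forms on the plane, and $M=\mathbf P(S^2U)$ parametrizes plane conics $q=0$. On $M$, the bundle
$$E_k=S^kU\big/\big(\mathcal O_M(-1)\otimes S^{k-2}U\big)$$
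of forms of degree $k$ modulo $q$ has rank $2k+1$ and fibre $H^0(\mathcal O_Q(k))$. Put
$$Y=\mathbf P(E_2\oplus\mathcal O_M),\qquad E=E_6\otimes\mathcal O_Y(3).$$
Then $\dim Y=3+5+5=13=\operatorname{rank}E$. Writing points of $Y$ as $(q,[g:t])$, we define a section of $E$ by
$$\sigma=g^3+agt^2+bt^3 \pmod q.$$

**Zeros with $t\ne0$.** Here the terms $bt^3$ span every fibre of $E$. So the incidence variety $\{\sigma=0\}\subset\{t\neq0\}\times(S^4V\oplus S^6V)$ is smooth, of the same dimension as $S^4V\oplus S^6V$. Its part over the singular conics has smaller dimension. By generic smoothness, for general $(a,b)$ the zeros with $t\ne0$ are transverse, finite in number, and lie over smooth conics. They are therefore the rational quartics on $X$. Call their number $n$.

**Zeros with $t=0$.** Here $q$ divides $g^3$ but not $g$. This happens exactly when $q=\ell^2$ and $g=\ell m$, for independent linear forms $\ell,m$ on the plane. Such a point amounts to a flag
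$$K\subset K+\langle\ell\rangle\subset K+\langle\ell,m\rangle\subset V.$$
These zeros form a single $\mathrm{GL}(V)$-orbit $Z\subset Y$, isomorphic to the six-dimensional flag variety.

It follows that
$$n=\int_Yc_{13}(E)-\mu,\tag{2}$$
where $\mu$ is the local Euler number of $\sigma$ along $Z$. Recall its meaning. Take a closed tubular neighbourhood $D$ of $Z$ containing no other zero. Then $\mu$ is the pullback by $\sigma$ of the Thom class of $E$, evaluated on $[D,\partial D]$. It depends only on the homotopy class of the nowhere zero section $\sigma|_{\partial D}$.

## 3. The section near $Z$

Fix a Hermitian inner product on $V$. It splits the universal flag on $Z$ into smooth complex line bundles:
$$V=K\oplus L\oplus A\oplus B.$$
Put $W=A\oplus B$, so that $U=L\oplus W$. Let $\ell$ and $m$ be local generators of $L$ and $A$, and consider the points
$$\big(\ell^2-r,\ [\ell m+s:t]\big)\in Y,\qquad r,s\in S^2W,\quad t\in\mathbf C.\tag{3}$$
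Taking account of rescalings of $\ell$ and $m$, formula (3) defines a smooth map to $Y$ from the total space of $N=N_2\oplus N_1$, where
$$N_2=L^{-2}\otimes S^2W,\qquad N_1=L^{-1}A^{-1}\otimes(S^2W\oplus\mathbf C).$$
Here $r$ is the coordinate on $N_2$, and $(s,t)$ is the coordinate on $N_1$.

This map is the identity on $Z$ and is holomorphic on fibres. In the decompositions
$$S^2U=\langle\ell^2\rangle\oplus\ell W\oplus S^2W,\qquad E_2|_Z=\langle\ell m\rangle\oplus\ell B\oplus S^2W,$$
the summands $\ell W$ and $\ell B$ are the directions obtained by moving $\ell$ and $m$. So the directions $r,s,t$ are complementary to the tangent space of $Z$. Hence (3) is an orientation-preserving diffeomorphism between neighbourhoods of $Z$ in $N$ and in $Y$.

At the points (3), the generator $(\ell m+s,t)$ identifies $\mathcal O_Y(-1)$ with $L\otimes A$. Division with remainder by $\ell^2-r$ identifies $E_6$ with $\ell S^5W\oplus S^6W$. So $\sigma$ becomes a fibre-preserving map $N\to F=F_2\oplus F_3$ over $Z$, where
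$$F_2=L^{-2}A^{-3}\otimes S^5W,\qquad F_3=L^{-3}A^{-3}\otimes S^6W.$$
Let $\varepsilon\in\mathbf C^*$ act on $N_k$ and $F_k$ by $\varepsilon^k$.

To find the leading term of $\sigma$, give $\ell,s,t$ weight $1$ and give $r$ weight $2$. Then the relation $\ell^2=r$ is homogeneous, and every term of
$$(\ell m+s)^3+a(\ell m+s)t^2+bt^3$$
has weight at least $3$. The part of weight $3$ is obtained by replacing $a,b$ with their restrictions $a_0\in S^4W$ and $b_0\in S^6W$ to the line $\ell=0$. It is
$$\sigma_0=\ell m\,(m^2r+3s^2+a_0t^2)+(3m^2rs+s^3+a_0st^2+b_0t^3).$$
Thus $\sigma_0:N\to F$ is $\mathbf C^*$-equivariant, and
$$\varepsilon^{-1}\cdot\sigma(\varepsilon\cdot p)\longrightarrow\sigma_0(p)\qquad(\varepsilon\to0),\tag{4}$$
uniformly for $p$ in compact subsets of $N$.

**Lemma 2.** *The map $\sigma_0$ vanishes only on the zero section of $N$, and its local Euler number there is $\mu$.*

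*Proof.* The equation $\sigma_0=0$ says that $a_0t^2=-m^2r-3s^2$ and $b_0t^3=2s^3-2m^2rs$. Equivalently,
$$y^3+a_0t^2y+b_0t^3=(y+2s)\big((y-s)^2-m^2r\big).$$
If $t\neq0$, we may rescale to $t=1$, contradicting Lemma 1. If $t=0$, the left side is $y^3$, which forces $s=0$ and then $r=0$.

Let $D$ be the unit disc bundle of $N$. For small $\varepsilon>0$, the set $\varepsilon\cdot D$ is a tubular neighbourhood of $Z$ in $Y$ containing no other zero of $\sigma$. So the left side of (4) has Euler number $\mu$ on $(D,\partial D)$. Since $\sigma_0$ has no zero on the compact set $\partial D$, the linear homotopy between the two sides of (4) has no zero there when $\varepsilon$ is small. ∎

The Euler number of an equivariant map is found by a standard argument, used for instance in K-theory in [AT] to compute degrees of maps between representation spheres. A related algebraic formula for weighted blow-ups is in [AO]. Put
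$$e_z(N)=\prod_k\prod_\rho(kz+\rho)\in H^*(Z)[z],$$
where $\rho$ runs over the Chern roots of $N_k$. Define $e_z(F)$ in the same way.

**Lemma 3.** *There is a polynomial $\gamma(z)\in H^*(Z)[z]$ with $e_z(F)=\gamma(z)\,e_z(N)$ and $\mu=\int_Z\gamma(0)$.*

*Proof.* The cohomology ring of $Z\times\mathbf P^\infty$ is $H^*(Z)[z]$, with $z=c_1(\mathcal O(1))$. On this space form the bundles
$$\widetilde N=\bigoplus_k N_k\otimes\mathcal O(k),\qquad\widetilde F=\bigoplus_k F_k\otimes\mathcal O(k).$$
Their Euler classes are $e_z(N)$ and $e_z(F)$. Being equivariant, $\sigma_0$ induces a map $\widetilde N\to\widetilde F$. By Lemma 2, this map sends nonzero vectors to nonzero vectors. By the Thom isomorphism, it therefore pulls the Thom class $\tau_{\widetilde F}$ back to $\gamma(z)\,\tau_{\widetilde N}$ for some $\gamma(z)$.

Restricting to the zero section gives $e_z(F)=\gamma(z)e_z(N)$. Restricting instead over a point of $\mathbf P^\infty$ gives $\sigma_0^*\tau_F=\gamma(0)\tau_N$. Evaluating this on $[D,\partial D]$ gives $\mu=\int_Z\gamma(0)$. ∎

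## 4. The two numbers

### 4.1. The correction $\mu$

Put $w=-c_1(L)$, $u=c_1(A)$ and $v=c_1(B)$. Abbreviate $x=z+w+v$ and $d=v-u$. The Chern roots of $S^kW$ are $kv-id$ for $0\le i\le k$, so
$$e_z(F)=\prod_{j=-2}^{3}(2x+jd)\prod_{j=-3}^{3}(3x+jd),$$
$$e_z(N)=(z+w-u)\prod_{j=-2}^{0}(2x+jd)\prod_{j=-1}^{1}(x+jd).$$
No factor is a zero divisor, since each has an invertible leading coefficient in $z$. Cancelling six of them gives
$$(z+w-u)\,\gamma(z)=54\,G,\qquad G=(x+d)(2x+d)(2x+3d)(9x^2-d^2)(9x^2-4d^2).$$
Division by a monic polynomial is unique, and $z,w$ occur here only through $z+w$. Hence $\gamma(0)/54$ is the quotient in the Euclidean division of $G|_{z=0}$ by $w-u$, as polynomials in $w$.

The flag variety $Z$ is a tower of three projective bundles, obtained by choosing in turn
$$B^*\subset V^*,\qquad A^*\subset V^*/B^*,\qquad L^*\subset V^*/(A^*\oplus B^*).$$
The hyperplane classes are $v,\ u,\ -w$. The inverse Chern classes of the three ambient bundles are $1$, $1-v$ and $(1-u)(1-v)$. So for any polynomial $\Phi$, the projective bundle formula gives
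$$\int_Z\Phi(w,u,v)=[w^3u^3v^3]\ \Phi\cdot(v-u)(w+u)(w+v).$$

On the right we may replace $\gamma(0)/54$ by $G|_{z=0}/(w-u)$, expanded in powers of $u/w$. Indeed, the difference involves only negative powers of $w$, and these cannot contribute to $w^3$. By homogeneity we may then set $w=1$. Now $x=1+v$ and $(v-u)(w+u)(w+v)=d(x-d)x$, so
$$\frac{\mu}{54}=[u^3v^3]\ \frac{xd\,(81x^6-126x^4d^2+49x^2d^4-4d^6)(4x^2+8xd+3d^2)}{1-u}.$$
Write the numerator as $\sum_kp_kd^kx^{10-k}$. Then $\mu/54=\sum_kp_kI_k$, where
$$I_k=[u^3v^3]\,\frac{(v-u)^k(1+v)^{10-k}}{1-u}=\sum_{j=0}^3(-1)^j\binom kj\binom{10-k}{3-k+j}.$$
We have $p_0=0$, and $I_k=0$ for $k>6$. The remaining values are:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $p_k$ | $324$ | $648$ | $-261$ | $-1008$ | $-182$ | $392$ |
| $I_k$ | $-48$ | $8$ | $8$ | $-28$ | $-40$ | $-20$ |

Therefore
$$\mu=54\,(-15552+5184-2088+28224+7280-7840)=54\cdot15208=821232.\tag{5}$$

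### 4.2. The Chern number

Put $h=-c_1(K)$ and $\zeta=c_1(\mathcal O_M(1))$. We use the exact sequences
$$0\to K\otimes S^{k-1}V\to S^kV\to S^kU\to0$$
and the dimensions $4,20,35,56$ of $V,S^3V,S^4V,S^5V$. They give
$$c(S^2U)^{-1}=(1-h)^4,\qquad c(E_2)^{-1}=(1-h)^4(1-\zeta),\qquad c(E_6)=\frac{(1-h-\zeta)^{20}}{(1-h)^{56}(1-\zeta)^{35}}.$$
Push $c_{13}(E)=\sum_i3^{13-i}c_i(E_6)\,c_1(\mathcal O_Y(1))^{13-i}$ forward to $M$, and then to $\mathbf P(V)$. The projective bundle formula gives
$$\begin{aligned}\int_Yc_{13}(E)&=3^5\int_Mc(E_6)\,(1-3h)^4(1-3\zeta)\\
&=3^5\,[h^3\zeta^5]\ \frac{(1-3h)^4}{(1-h)^{56}}\cdot\frac{(1-h/\zeta)^4(1-3\zeta)(1-h-\zeta)^{20}}{(1-\zeta)^{35}}.\end{aligned}$$

The first fraction is $1+44h+978h^2+14620h^3+\cdots$.

In the second fraction, expand $(1-h/\zeta)^4$ and $((1-\zeta)-h)^{20}$ binomially. Its coefficient of $\zeta^5$ is then $\sum_kT_k(-h)^k$, where
$$\begin{aligned}T_k&=\sum_{i=0}^k\binom4i\binom{20}{k-i}\,[\zeta^{5+i}]\frac{1-3\zeta}{(1-\zeta)^{15+k-i}}\\
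&=\sum_{i=0}^k\binom4i\binom{20}{k-i}\left(\binom{19+k}{5+i}-3\binom{18+k}{4+i}\right).\end{aligned}$$
Explicitly,
$$\begin{aligned}
T_0&=2448,\\
T_1&=20\cdot3876+4\cdot3876=93024,\\
T_2&=190\cdot5814+80\cdot7752+6\cdot0=1724820,\\
T_3&=1140\cdot8379+760\cdot13566+120\cdot7752-4\cdot29070=20676180.
\end{aligned}$$
Therefore
$$\int_Yc_{13}(E)=3^5\,(14620\,T_0-978\,T_1+44\,T_2-T_3)=243\cdot28188=6849684.\tag{6}$$

## 5. Proof of the theorem

By (2), (5) and (6), the number of rational quartics on $X$ is
$$n=6849684-821232=\mathbf{6028452}.$$

We saw in §2 that each such curve $C$ is smooth. It remains to find its normal bundle. The hypersurface $X$ avoids the singular point of $\mathbf P(2,1^4)$ and is smooth by Bertini's theorem. The curve $C$ is cut out in $\mathbf P(2,1^4)$ by three equations of weights $1,2,2$: the plane, the conic and $y-g$. So there is an exact sequence
$$0\to N_{C/X}\to\mathcal O_{\mathbf P^1}(2)\oplus\mathcal O_{\mathbf P^1}(4)^{\oplus2}\to\mathcal O_{\mathbf P^1}(12)\to0.$$
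The derivative of $\sigma$ at $C$ is surjective, and it factors through the map induced on global sections by the surjection in this sequence. That map is therefore surjective, and $H^1(N_{C/X})=0$. Since $N_{C/X}$ has rank $2$ and degree $-2$, it is $\mathcal O_{\mathbf P^1}(-1)^{\oplus2}$. ∎
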